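# The Adaptive Metropolis algorithm converges without regularisation, projections or drift conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Adaptive Metropolis algorithm, run with the raw sample covariance, converges in every dimension. The result covers all log-concave targets, and all positive locally Lipschitz densities for which $x$ and $\nabla\log\pi(x)$ have sufficiently many moments. In particular the covariance does not collapse, which answers a question of Vihola for these targets. We also show that the algorithm inherits the limit laws of its limiting Markov chain. This gives the weak law of large numbers for every integrable function, and the central limit theorem under the Kipnis–Varadhan condition. No drift, containment or mixing condition is assumed.

## 1. Introduction

Let $\pi$ be a Borel probability density on $\mathbb R^d$; we also write $\pi$ for the measure. Let $P_\Sigma$ be the Metropolis kernel on $\{\pi>0\}$ that proposes $y\sim N(x,\Sigma)$ and accepts with probability $1\wedge\pi(y)/\pi(x)$. Fix $s>0$ and $\varepsilon\ge0$. The Adaptive Metropolis (AM) algorithm of Haario, Saksman and Tamminen [12] is

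$$X_{n+1}\sim P_{\Sigma_n}(X_n,\cdot),\qquad \Sigma_n=s\big(\operatorname{Cov}(X_1,\dots,X_n)+\varepsilon I\big),\qquad n\ge n_0\ge2 .$$

The sample covariance may have divisor $n$ or $n-1$. The points $X_1,\dots,X_{n_0}$ are arbitrary, subject to $\pi(X_{n_0})>0$ and $\Sigma_{n_0}\succ0$. A random burn-in is covered by conditioning.

### Previous results

**The case $\varepsilon>0$.** A strong law was proved in [12] for bounded densities with bounded support. Saksman and Vihola [16] proved a strong law and a central limit theorem (CLT) for super-exponential tails with regular contours. Fort, Moulines and Priouret [11] proved convergence of the marginals for the same class.

**Modified algorithms.** Andrieu and Moulines [1] treat geometrically ergodic kernels using reprojections. Bai, Roberts and Rosenthal [4] add a fixed component to the proposal. Atchadé and Fort [2, 3] treat subgeometric kernels, with the parameter constrained or reprojected. Their CLT assumes a drift condition $P_\theta V\le V-cV^{1-\alpha}+b$, a bound $|f|\le CV^\beta$ with $\alpha+\beta<1/2$, and stability conditions. They ask whether the weak law extends to all of $L^1(\pi)$. Recently Chotard [9] proved ergodicity conditionally on tightness of the state and the parameter.

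**The case $\varepsilon=0$.** Vihola [18] asked whether the covariance can collapse. He excluded collapse when $d=1$ and $\log\pi$ is uniformly continuous, and proved a strong law for the one-dimensional Laplace density. To my knowledge, convergence was open for every target in dimension $d\ge2$, including the Gaussian.

The papers [11, 16, 18] work with recursive approximations of the sample covariance. We use the sample covariance itself, as in [12].

### Results

Throughout,

$$p=100(d+1)^3,\qquad a(x)=\int_{|y-x|\le1}\Big(1\wedge\frac{\pi(y)}{\pi(x)}\Big)\,dy .$$

**Assumption A.** There is a Borel function $W(x)\ge2+|x|$, infinite where $\pi=0$, such that $\pi(W^p)<\infty$. With $D_R=\{W\le R\}$, the following holds.

- **(A₊)** If $\varepsilon>0$: there is $c>0$ with $a\ge cW^{-2d-1}$ on $\{\pi>0\}$.
- **(A₀)** If $\varepsilon=0$: $W(X_{n_0})<\infty$, and $\pi\big(x+R^{-2}(y-x)\big)\ge\pi(x)/R$ whenever $R\geq 2$, $x\in D_R$ and $y\in\operatorname{conv}D_R$.

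**Proposition 1.** Assumption A holds, for every initialisation, in the following cases.

1. $\varepsilon\ge0$ and $\pi$ is log-concave.
2. $\varepsilon\ge0$, $\pi$ is positive and locally Lipschitz, and $\int(|x|^p+|\nabla\log\pi|^p)\,d\pi<\infty$.
3. $\varepsilon\ge0$ and $\pi\propto\psi\,1_{\mathsf C}\,\pi_0$, where $\pi_0$ is as in 1 or 2, $\mathsf C$ is convex, and $\psi$ is measurable and bounded away from $0$ and $\infty$.
4. $\varepsilon>0$ and $\int(|x|^p+a^{-p/(2d+1)})\,d\pi<\infty$. This includes the targets of [12] and [16].

Case 2 includes finite Gaussian mixtures, Neal's funnel, smooth stretched-exponential densities, and Student densities with more than $p$ degrees of freedom.

Let $\Sigma_*=s(\operatorname{Cov}_\pi+\varepsilon I)$, and let $(X_k^*)$ be the stationary Markov chain with kernel $P_{\Sigma_*}$.

**Theorem 2.** Under Assumption A:

1. For every $f\in L^2(\pi)$, almost surely
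$$\frac1n\sum_{k\le n}f(X_k)=\pi(f)+O\big((\log n)^{-3}\big).$$
In particular $\Sigma_n\to\Sigma_*\succ0$ almost surely.
2. The law of $X_n$ converges to $\pi$ in total variation.
3. Let $f:\mathbb R^d\to\mathbb R^l$ satisfy $\pi(|f|^\gamma)<\infty$ for some $\gamma>0$, and let $\kappa>0$. For each $n$ one can couple $(X_k)_{k\le n}$ with $(X_k^*)_{k\le n}$ so that
$$n^{-\kappa}\sum_{k\le n}\big(f(X_k)-f(X_k^*)\big)\to0\quad\text{in probability}.$$

Part 3 transfers every polynomially normalised limit law for these sums, Gaussian or not, in both directions.

**Corollary 3.** Under Assumption A, the weak law of large numbers holds for every $f\in L^1(\pi)$. If $f\in L^2(\pi)$ and $\sigma_*^2=\lim_n n^{-1}\operatorname{Var}\sum_{k\le n}f(X_k^*)$ is finite, then

$$n^{-1/2}\sum_{k\le n}\big(f(X_k)-\pi(f)\big)\Rightarrow N(0,\sigma_*^2).$$

*Proof.* Both statements hold for any stationary, ergodic, reversible chain, by Birkhoff's theorem and by [13]. Apply Theorem 2(3). ∎

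For $f\in L^2(\pi)$, the preprint [8] shows that $\sigma_*^2<\infty$ is also necessary for a $\sqrt n$-CLT for $(X_k^*)$. Theorem 2(3) transfers that converse too.

The exponent $p$ is not optimised, and I do not know whether finite variance suffices. Other adaptation weights are not treated. The $L^1$ question of [3] is answered here for AM, not for the general class considered there.

### Method

The chain and its running sums together preserve the product of $\pi$ and Lebesgue measure. Product invariant measures are familiar for self-repelling diffusions [6]. Here the invariance yields polynomial bounds on the path. It also bounds the total entropy dissipation by $O(\log n)$, which lets us compare two adaptation rules over $n$ steps at a logarithmic cost (Section 2).

We then show that the chain is in local equilibrium inside its own covariance ellipsoid (Section 4). A fixed set of positive measure stays in that ellipsoid forever, which excludes collapse (Section 5). The comparison theorem controls the tails (Section 6) and transfers the limit laws (Section 7).

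### Notation

Let $q=d(d+3)/2$ and $\delta=1/(100(d+1))$. Put

$$z(x)=(1,x)\in\mathbb R^{d+1},\quad H(x)=z(x)z(x)^T+\varepsilon\operatorname{diag}(0,I),\quad G_n=\sum_{k\le n}H(X_k),\quad \Gamma_n=G_n/n .$$

The top-left entry of $G_n$ is $n$. We identify $G_n$ with its other $q$ independent entries. The natural filtration is $(\mathcal F_n)$.

For positive definite matrices, let $\rho(A,B)$ be the least $r$ with $e^{-r}A\preceq B\preceq e^rA$. Define the Schur complement $V(\Gamma)$ by $v^TV(\Gamma)v=\min_t\,(t,v)^T\Gamma(t,v)$. The map $V$ is monotone and homogeneous, so it does not increase $\rho$. With $V_n=V(\Gamma_n)$ and $\mu_n$ the sample mean,

$$sV_n\preceq\Sigma_n\preceq e^{2/n}sV_n,\qquad \ell_n(x):=z(x)^T\Gamma_n^{-1}z(x)=1+(x-\mu_n)^TV_n^{-1}(x-\mu_n).\tag{1}$$

We regard $\Sigma_n$ as a function of $G_n$. It is extended to all $G\succ0$ so that the first relation in (1) still holds, and is set to $I$ elsewhere.

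Let $\varphi_\Sigma$ be the $N(0,\Sigma)$ density. If $\rho(\Sigma,\Sigma')=r$, both $\varphi_\Sigma$ and $\varphi_{\Sigma'}$ dominate $e^{-dr}\varphi_{e^{-r}\Sigma}$. Hence

$$d_{\rm TV}\big(P_\Sigma(x,\cdot),P_{\Sigma'}(x,\cdot)\big)\le d\,\rho(\Sigma,\Sigma').\tag{2}$$

Constants $c,C$ do not depend on $n$. In almost sure statements they may depend on the path.

The inequality in (A₀) implies the one in (A₊). Indeed, fix $R_0$ with $\pi(D_{R_0})>0$ and put $R=W(x)\vee R_0$. The set $x+R^{-2}(D_{R_0}-x)$ lies within distance $1$ of $x$, so $a(x)\ge R^{-2d-1}\operatorname{vol}(D_{R_0})$. Since $a\le1/\pi$, in both cases

$$\pi\le CW^{2d+1}.\tag{3}$$

## 2. Invariance and comparison

Let $(\mathsf X,\pi)$ be any probability space. Let $\Theta$ be $\mathbb R^q$ or a compact metrisable abelian group, with Haar measure $d\theta$. Given a measurable $h:\mathsf X\to\Theta$ and a measurable family of $\pi$-reversible kernels, consider

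$$X_{k+1}\sim P_{k,\theta_k}(X_k,\cdot),\qquad\theta_{k+1}=\theta_k+h(X_{k+1}).\tag{4}$$

If $(X_k,\theta_k)$ has density $f_k$ with respect to $\pi\otimes d\theta$, then

$$f_{k+1}(x,\theta+h(x))=\big[P_{k,\theta}f_k(\cdot,\theta)\big](x).\tag{5}$$

This holds because the first update acts by a self-adjoint Markov operator for each fixed $\theta$, and the second is a translation for each fixed $x$. In particular,

$$\|f_{k+1}\|_\infty\le\|f_k\|_\infty.\tag{6}$$

**Theorem 4 (comparison).** Let $\Theta$ be compact with total mass one. Consider two processes (4) with the same $h$, with kernels $P_{k,\theta}$ and $Q_{k,\theta}$, and with the same initial density, bounded by $e^b$. Suppose that for all $k,\theta$:

- both kernels are positive semidefinite on $L^2(\pi)$;
- apart from holding, they have symmetric densities $j,j'$ with respect to $\pi$;
- $\int\big(|j-j'|-\eta\,(j\wedge j')\big)_+(x,y)\,\pi(dy)\le\xi$ for all $x$.

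Then the two laws of $(X_n,\theta_n)$ satisfy $d_{\rm TV}^2\le64\eta b+2n\xi$.

*Proof.* Write $\nabla u=u(y)-u(x)$ and $\mathcal D_P(u)=\langle u,(I-P)u\rangle=\frac12\iint(\nabla u)^2j\,d\pi\,d\pi$. Let $f_k,g_k$ be the two densities.

*Entropy dissipation* (compare [15]). The inequality $y\log y-y+1\ge(\sqrt y-1)^2$ gives $\mathbb E Y\log Y-\mathbb EY\log\mathbb EY\ge\operatorname{Var}\sqrt Y$ for bounded $Y\ge0$. Apply this under $P(x,\cdot)$ and integrate in $x$. Since $0\preceq P\preceq I$,

$$\pi(f\log f)-\pi(Pf\log Pf)\ge\langle\sqrt f,(I-P^2)\sqrt f\rangle\ge\mathcal D_P(\sqrt f).$$

The entropies of $f_k$ and $g_k$ lie in $[0,b]$. By (5) and telescoping,

$$\sum_k\int\Big[\mathcal D_{P_{k,\theta}}\big(\sqrt{f_k(\cdot,\theta)}\big)+\mathcal D_{Q_{k,\theta}}\big(\sqrt{g_k(\cdot,\theta)}\big)\Big]d\theta\le2b.\tag{7}$$

*One step.* Fix $k,\theta$ and drop them from the notation. Put $\mathcal D=\mathcal D_P(\sqrt f)+\mathcal D_Q(\sqrt g)$. The function $\Phi(u,u')=(u-u')^2/(u+u')$, with $\Phi(0,0)=0$, is convex on $[0,\infty)^2$. Its derivative in $u$ at $(Pf,Qg)$ is $1-4w^2$, where $w=Qg/(Pf+Qg)$ and $0/0=0$. Convexity and Jensen's inequality give

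$$\begin{aligned}\pi\Phi(Pf,Qg)&\le\pi\Phi(Qf,Qg)+\langle1-4w^2,(P-Q)f\rangle\\&\le\pi\Phi(f,g)+2\iint|\nabla (w^2)|\,|\nabla f|\,|j-j'|\\&\le\pi\Phi(f,g)+4\eta\iint|\nabla w|\,|\nabla f|\,(j\wedge j')+4\xi\,\pi(f).\end{aligned}$$

Let $v=(\sqrt{Pf},\sqrt{Qg})$, $v_0=(\sqrt f,\sqrt g)$ and $e=|v-v_0|$. The triangle inequality in $L^2(P(x,\cdot))$ and $L^2(Q(x,\cdot))$ gives $\pi(e^2)\le2\mathcal D$.

Now $w=\sin^2(\arg v)$ and $|\sin^2\alpha-\sin^2\beta|\le|\sin(\alpha-\beta)|$. Hence $|v(x)|\,|\nabla w|\le|\nabla v|$, which is also clear if $v(x)$ or $v(y)$ vanishes. It follows that

$$\sqrt{f(x)}\,|\nabla w|\le|\nabla v|+e(x)\le|\nabla v_0|+2e(x)+e(y).$$

Adding the same bound with $x,y$ exchanged gives

$$|\nabla f|\,|\nabla w|\le|\nabla v_0|\,\big(2|\nabla v_0|+3e(x)+3e(y)\big).$$

We have $\iint|\nabla v_0|^2(j\wedge j')\le2\mathcal D$ and $\int j(x,y)\pi(dy)\le1$. By Cauchy–Schwarz, $\iint|\nabla w||\nabla f|(j\wedge j')\le16\mathcal D$.

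*Conclusion.* Integrate in $\theta$ and sum in $k$. By (5) and (7), $\iint\Phi(f_n,g_n)\le128\eta b+4n\xi$. Finally $\|f_n-g_n\|_1^2\le2\iint\Phi(f_n,g_n)$, by Cauchy–Schwarz. ∎

Return to $\mathbb R^d$. A *Gram chain* is a process

$$X_{k+1}\sim P_{\Sigma_k(G_k)}(X_k,\cdot),\qquad G_{k+1}=G_k+H(X_{k+1}),$$

for an arbitrary measurable rule $\Sigma_k(\cdot)\succ0$. AM is a Gram chain. Densities of $(X_k,G_k)$ are always taken with respect to $\pi\otimes\mathrm{Leb}$, and they satisfy (6).

**Corollary 5.** Fix an integer $N\ge1$ and a Borel map $\phi:\mathbb R^d\to\mathbb Z^l$. Let $\mathbb P,\mathbb P'$ be the laws of two Gram chains on the time interval $[m,n]$, $n\geq 3$, with $\rho(\Sigma_k(G),\Sigma_k'(G))\le r$ for all $k,G$. Suppose they have the same initial density, bounded by $n^N$, and that $\|G_m\|\le n^N$. Put

$$T=\sum_{m<k\le n}\phi(X_k),\qquad\mathcal O=\Big\{\max_{m\le k\le n}\|G_k\|>n^N\ \text{ or }\ |T|>n^N\Big\}.$$

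Then for every event $Z$ determined by $(X_n,T)$,

$$\mathbb P(Z\setminus\mathcal O)\le\mathbb P'(Z\cup\mathcal O)+C_{d,l,N}\big(\sqrt r\,\log n+n^{-1}\big).$$

*Proof.* We may assume $r\log n\le1$. Reduce the entries of $G_k$ and the partial sums of $\phi$ modulo $3n^N$, and evaluate each rule at the centred representative. This gives two processes (4) on a compact group, with $b\le C\log n$. Off $\mathcal O$, their path laws agree with the original ones, and the residue of $T$ determines $T$. So it suffices to check the hypotheses of Theorem 4.

Each $P_\Sigma$ is positive semidefinite (see also [5]). Indeed, with $u_t=u1_{\{\pi>t\}}$,

$$\langle u,P_\Sigma u\rangle\ge\int_0^\infty\!\!\iint u_t(x)u_t(y)\varphi_\Sigma(x-y)\,dx\,dy\,dt\ge0 .$$

If $\rho(\Sigma,\Sigma')\le r\le1$, then $|\log\varphi_{\Sigma'}(v)-\log\varphi_\Sigma(v)|\le r(d+v^T\Sigma^{-1}v)$. For large $C$, the set $\{v^T\Sigma^{-1}v>C\log n\}$ has mass at most $n^{-3}$ under both Gaussians. We may therefore take $\eta=C'r\log n$ and $\xi=2n^{-3}$. ∎

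## 3. Polynomial bounds

From now on, Assumption A is in force.

**Lemma 6.**

1. There are events $\Omega_0$ of probability arbitrarily close to one with the following property. For some $m_0$, $\Omega_0\in\mathcal F_{m_0}$, and the measures $\mathbb P(\Omega_0,\,(X_n,G_n)\in\cdot)$, $n\ge m_0$, have uniformly bounded densities.
2. Almost surely $W(X_n)=o(n^\delta)$, and hence $\|\Gamma_n\|=o(n^{2\delta})$.
3. If $\pi(|f|^\gamma)<\infty$ and $N\gamma>2q+1$, then almost surely $|f(X_n)|\le n^N$ for large $n$.

*Proof.* (1) We first show that infinitely many moves are accepted. Suppose the chain remains at a point $x$ from some time on.

- If $\varepsilon>0$, then $\Sigma_k\to s\varepsilon I$.
- If $\varepsilon=0$, then $cI/k\preceq\Sigma_k\preceq CI/k$. Almost surely $W(x)<\infty$. By (A₀), $\pi\ge c\pi(x)$ on a convex set with nonempty interior that contains $x$.

In both cases the acceptance probabilities are bounded below, so remaining at $x$ has probability zero.

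Fix a pattern of acceptances up to time $m_0$, with $j\ge q+1$ acceptances. On this event the accepted points $y_1,\dots,y_j$ have a joint Lebesgue density, and

$$(X_{m_0},G_{m_0})=\Big(y_j,\ \text{const}+\sum_ik_iH(y_i)\Big),\qquad k_i\ge1 .$$

The partial derivatives of $H$, taken over all points, span $\mathbb R^q$, because no nontrivial combination of monomials of degrees one and two is constant. So $y_1,\dots,y_q$ can be chosen to make the derivative of the displayed map onto. Being polynomial, the map is then a submersion almost everywhere, and the image law is absolutely continuous.

Let $f$ be the density of $(X_{m_0},G_{m_0})$ on the event of at least $q+1$ acceptances. Let $\Omega_0$ be the intersection of that event with $\{f(X_{m_0},G_{m_0})\le L\}$. Take $m_0$ and then $L$ large, and apply (6).

(2) Put $\delta'=0.9\delta$. Then $\delta'(p-2q)\ge0.81(d+1)^2>q+1$. Let $\tau$ be the first $n>m_0$ with $W(X_n)>Ln^{\delta'}$. If $\tau=n$ and $\|G_{m_0}\|\le L$, then $\|G_n-H(X_n)\|\le CL^2n^{1+2\delta'}$. By part 1,

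$$\mathbb P\big(\Omega_0,\ \|G_{m_0}\|\le L,\ \tau<\infty\big)\le C\sum_n(L^2n^{1+2\delta'})^q(Ln^{\delta'})^{-p}\le CL^{2q-p}.$$

Let $L\to\infty$, and then let $\mathbb P(\Omega_0)\to1$.

(3) By part 1, $\mathbb P(\Omega_0,\|G_n\|\le n^2,|f(X_n)|>n^N)\le Cn^{2q-N\gamma}$. Use part 2 and Borel–Cantelli. ∎

## 4. Local equilibrium

Put $\Lambda_n=(s/100)\log n$ and $\mathcal E_n=\{\ell_n\le2\Lambda_n\}$. Let $E_n=\emptyset$ for $n<n_0$, and otherwise

$$E_n=\Big\{x\in\mathcal E_n\cap D_{n^\delta}:\ \int_{\mathcal E_n}\Big(1\wedge\frac{\pi(y)}{\pi(x)}\Big)dy\ge n^{-1/20}\sqrt{\det V_n}\Big\}.\tag{8}$$

**Lemma 7.** Almost surely, $E_n\supset\{\ell_n\le\Lambda_n\}\cap D_{n^\delta}$ for large $n$.

*Proof.* Let $x$ belong to the right-hand side.

If $\varepsilon>0$, the unit ball about $x$ lies in $\mathcal E_n$ for large $n$. The integral in (8) is then at least $a(x)\ge cn^{-(2d+1)\delta}$. Also $\sqrt{\det V_n}\le n^{d\delta}$, and $(3d+1)\delta<1/20$.

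Let $\varepsilon=0$. We use the following fact. *If a finitely supported probability $\nu$ on a convex set $\mathsf C$ has mean $0$ and covariance $I$, then $\mathsf C'=\mathsf C\cap\{|y|\le1\}$ has volume at least $c_d>0$.*

To prove it, note that $0\in\mathsf C$, so $y/(1\vee|y|)\in\mathsf C'$ for every $y$ in the support. Since $\int(1\vee|y|^2)\,d\nu\le d+1$, for each unit vector $u$ some $y\in\mathsf C'$ has $|u\cdot y|\ge(d+1)^{-1/2}$. Choose successively $d$ points of $\mathsf C'$, each at least this far from the span of the preceding ones. With the origin, they span a simplex of volume at least $(d+1)^{-d/2}/d!$.

Now put $R=n^\delta$ and $\mathsf C=\operatorname{conv}D_R$. For large $n$, the points $X_{n_0},\dots,X_n$ lie in $\mathsf C$ and affinely span $\mathbb R^d$. Their normalised Gram matrix $\Gamma_n'$ therefore satisfies $c\Gamma_n\preceq\Gamma_n'\preceq2\Gamma_n$. After an affine change of coordinates, the fact gives

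$$\operatorname{vol}(\mathsf C\cap\mathcal E_n)\ge\operatorname{vol}(\mathsf C\cap\{\ell_n\le4\})\ge c\sqrt{\det V_n}.$$

By (A₀), $\pi\ge\pi(x)/R$ on $x+R^{-2}((\mathsf C\cap\mathcal E_n)-x)$, which is a subset of $\mathcal E_n$. The integral in (8) is thus at least $cn^{-(2d+1)\delta}\sqrt{\det V_n}$. ∎

We cut time into blocks at the perfect squares. Let $\bar k=\lfloor\sqrt k\rfloor^2$ and $\chi_k=1\{X_k\in E_{\bar k}\}$. Omitting terms with zero denominator, define

$$\hat\nu_n=\sum_{k<n}\chi_k\delta_{X_k},\qquad\nu_n=\sum_{k<n}\chi_k\frac{\pi(\,\cdot\cap E_{\bar k})}{\pi(E_{\bar k})},\qquad h_n=\sum_{k<n}\frac{\chi_k}{\pi(E_{\bar k})}.$$

Both measures have mass at most $n$ and are carried by $D_{n^\delta}$. Also $\nu_n\le h_n\pi$.

**Lemma 8.** Let $\mathcal G_n$ be deterministic families of Borel functions with values in $[0,1]$, with $|\mathcal G_n|\le n^C$. Almost surely, for large $n$,

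$$\max_{\phi\in\mathcal G_n}|\hat\nu_n(\phi)-\nu_n(\phi)|\le n^{2/3}.$$

*Proof.* Fix $m$ and $\phi$. Write $P=P_{\Sigma_m}$, $E=E_m$ and $\psi_m=1_E(\phi-\pi(\phi\mid E))$, where $\pi(\phi\mid E)=0$ if $\pi(E)=0$. We claim there is $g_m$ with

$$g_m-Pg_m=\psi_m,\qquad|g_m|\le Cm^{1/10},\tag{9}$$

where $C$ is deterministic. We may assume $E\neq\emptyset$.

For $x,y\in\mathcal E_m$, (1) gives $\varphi_{\Sigma_m}(y-x)\ge cm^{-1/25}(\det V_m)^{-1/2}$. Let $M$ be the largest number that satisfies the inequality in (8) in place of $\pi(x)$. Then

$$P(x,\cdot)\ge\kappa\nu\quad(x\in E),\qquad\kappa=cm^{-1/10},$$

where $\nu\ll\pi$ is the probability with Lebesgue density proportional to $1_{\mathcal E_m}(1\wedge\pi/M)$.

The kernel $R=P-\kappa1_E\otimes\nu$ is nonnegative and $R1=1-\kappa1_E$. Hence $\sum_iR^i1_E\le1/\kappa$. The function $g_m=\sum_iR^i\psi_m$ is therefore bounded by $1/\kappa$, and

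$$g_m-Pg_m=\psi_m-\kappa\nu(g_m)1_E .$$

If $\pi(E)>0$, integrating against $\pi$ gives $\nu(g_m)=0$. If $\pi(E)=0$, then $g_m=0$ $\pi$-a.e., and again $\nu(g_m)=0$. This proves (9), with $g_m$ depending measurably on $G_m$.

We now use the usual martingale decomposition [1]. The difference $\hat\nu_n(\phi)-\nu_n(\phi)$ is the sum, over $k<n$ with $\bar k\ge n_0$, of

$$\big[g_{\bar k}(X_k)-g_{\bar k}(X_{k+1})\big]+\big[g_{\bar k}(X_{k+1})-P_{\Sigma_k}g_{\bar k}(X_k)\big]+(P_{\Sigma_k}-P_{\Sigma_{\bar k}})g_{\bar k}(X_k).$$

The first terms telescope in each block and contribute $O(n^{3/5})$.

The second terms are martingale differences. By Azuma's inequality, their sum exceeds $n^{2/3}/2$ in modulus with probability at most $2\exp(-cn^{2/15})$. This is summable after a union bound over $\mathcal G_n$.

For the third terms, $G_{\bar k}\preceq G_k\preceq(\det G_k/\det G_{\bar k})G_{\bar k}$ gives

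$$\rho(\Sigma_k,\Sigma_{\bar k})\le\log(\det G_k/\det G_{\bar k})+Ck^{-1/2}.$$

Blocks have length at most $3\sqrt n$, and $\log\det G_n=O(\log n)$ by Lemma 6. By (2), these terms contribute $O(n^{3/5}\log n)$, uniformly in $\phi$. ∎

**Lemma 9.** There is a deterministic integer $K\ge2$ such that almost surely, for large $n$,

$$\sum_{n/K\le k<n}\chi_k\ge\frac{2n}K,\qquad\nu_n(1)\ge\frac nK,\tag{10}$$

and

$$\nu_n\big(1\wedge(u\cdot z)^2\big)\le u^TG_nu+2n^{2/3}\qquad\text{for all }u\in\mathbb R^{d+1}.\tag{11}$$

*Proof.* We use the log-determinant as a potential, as in stochastic regression [14]. Let $m<m'$ be consecutive large squares, and let $b$ count the $k\in(m,m')$ with $\chi_k=0$. By Lemmas 6 and 7, each such $k$ has $\ell_m(X_k)>\Lambda_m$. Thus

$$\frac{\det G_{m'}}{\det G_m}\ge1+\operatorname{tr}\big(G_m^{-1}(G_{m'}-G_m)\big)\ge1+\frac{b\Lambda_m}m .$$

Since $b\Lambda_m/m\to0$, we get $b/m\le2\Lambda_m^{-1}\log(\det G_{m'}/\det G_m)$.

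Sum over the blocks meeting $[\sqrt n,n]$. There $\Lambda_m\ge\Lambda_n/3$, and the total increase of $\log\det G$ is at most $2(d+1)\log n$. Hence

$$\sum_{\sqrt n\le k<n}\frac{1-\chi_k}k\le\frac{1200(d+1)}s+o(1).$$

If $\log K\ge1200(d+1)/s+3$, then $\sum_{n/K\le k<n}\chi_k/k\ge2$ for large $n$. This gives the first part of (10). The second follows from Lemma 8 with $\phi=1$.

For (11), let $\phi_u=1\wedge(u\cdot z)^2$, so that $\hat\nu_n(\phi_u)\le u^TG_nu$. Apply Lemma 8 with $u$ in an $n^{-2}$-net of $\{|u|\le n\}$, and use $|\phi_u-\phi_{u'}|\le2n^\delta|u-u'|$ on $D_{n^\delta}$. If $|u|>n$, then $u^TG_nu\ge u^TG_{n_0}u\ge n$ and (11) is trivial. ∎

## 5. The covariance does not collapse

The next lemma is a version of the outlier removal lemma of [7, 10].

**Lemma 10.** Every Borel set $B$ with $\pi(B)=w>0$ contains a bounded set $A$ with $\pi(A)>0$ such that

$$\sup_A(u\cdot z)^2\le\beta\int_A(u\cdot z)^2d\pi\quad\text{for all }u,\qquad\text{where }\beta=Cw^{-1}\log(2/w).$$

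The constant $C$ does not depend on $B$.

*Proof.* Let $R=(2\pi(W^p)/w)^{1/p}$ and $A_0=B\cap D_R$, so that $\pi(A_0)\ge w/2$. For $A\subset A_0$ put $M(A)=\int_Azz^Td\pi\preceq R^2I$.

For a unit vector $u$ and $t\le1/2$, the slab $\{|x|\le R:|u\cdot z|\le t\}$ has volume at most $CtR^d$. By (3), its intersection with $D_R$ has mass at most $w/16$ when $t=cwR^{-3d-1}$. So $\pi(A)\ge w/8$ implies $M(A)\succeq(t^2w/16)I$, and hence

$$|\log\det M(A)|\le L:=C\log(2/w).$$

We may assume $L\ge d+1$. Put $\beta=16L/w$ and $A_{i+1}=\{x\in A_i:z^TM(A_i)^{-1}z\le\beta\}$. By Markov's inequality, one step removes mass at most $(d+1)/\beta\le w/16$. Concavity of $\log\det$ gives

$$\log\det M(A_{i+1})\le\log\det M(A_i)-\beta\,\pi(A_i\setminus A_{i+1}).$$

Suppose $\pi(A_i)\ge3w/8$. Then $\pi(A_{i+1})\ge w/8$, so $\pi(A_0\setminus A_{i+1})\le2L/\beta=w/8$. Thus $\pi(A_{i+1})\ge3w/8$ as well.

The set $A=\bigcap_iA_i$ therefore has positive mass. By continuity, $z^TM(A)^{-1}z\le\beta$ on $A$, which is the claim. ∎

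**Proposition 11.** Almost surely, $\inf_{n\ge n_0}\lambda_{\min}(\Gamma_n)>0$.

*Proof.* Fix a path on which Lemmas 7 and 9 hold. The argument is deterministic from here on, and $m,n$ denote sufficiently large perfect squares. Put $w_n=n/h_n$. By (10), $0<w_n\le K$.

*Step 1: the centre of the ellipsoid has mass at least of order $w_n$.* Let $L=4K(d+1)$ and $B_n=\{\ell_n\le L\}\cap D_{n^\delta}$. Apply (11) to the $d+1$ columns of $(L\Gamma_n)^{-1/2}$ and add. This gives

$$\nu_n(\ell_n>L)\le(d+1)(n/L+2n^{2/3})\le n/(2K).$$

By (10) and $\nu_n\le h_n\pi$,

$$\pi(B_n)\ge w_n/(2K).\tag{12}$$

*Step 2: $w_n=n^{-o(1)}$.* Since $G_n$ increases, $\ell_n\le(n/m)\ell_m$ for $n\ge m$. By Lemma 7,

$$B_m\subset E_n\qquad\text{for }m\le n\le m\Lambda_m/L.\tag{13}$$

In this range (12) gives $h_n\le h_m+2Kn/w_m$, and so $w_n\ge w_m/(2K+1)$. For any fixed integer $r\ge2$, the range eventually contains $[m,r^2m]$. Iterating,

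$$\limsup_n\frac{\log(1/w_n)}{\log n}\le\frac{\log(2K+1)}{2\log r}.$$

Let $r\to\infty$.

*Step 3: one set stays in $E_n$ forever.* The sequence $(w_n)$ is positive and bounded. So there are arbitrarily large $m$ such that $w_n\le2w_m$ for all $n\ge m$. Apply Lemma 10 to $B_m$, obtaining $A$ and $\beta$. By (12) and Step 2, $\beta w_m=o(\log m)$. Fix such an $m$ so large that

$$8\beta w_m\le\Lambda_m,\qquad4L\le\Lambda_m,\qquad2m^{-1/3}\le1/\Lambda_m .$$

We prove by induction that $A\subset E_n$ for all $n\ge m$. For $n\le4m$ this is (13). Let $n>4m$, and assume the inclusion for all squares in $[m,n)$. Then

$$\nu_n\ge(h_n-h_m)\,\pi|_A,\qquad h_n-h_m\ge\frac n{2w_m}-\frac m{w_m}\ge\frac n{4w_m}.$$

If $\sup_A|u\cdot z|=1$, then (11) and Lemma 10 give $u^T\Gamma_nu\ge(4\beta w_m)^{-1}-2n^{-1/3}\ge1/\Lambda_m$. By homogeneity,

$$u^T\Gamma_nu\ge\Lambda_m^{-1}\sup_A(u\cdot z)^2\qquad\text{for all }u.\tag{14}$$

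Thus $\ell_n\le\Lambda_m\le\Lambda_n$ on $A$. Lemma 7 gives $A\subset E_n$, completing the induction.

The set $A$ has positive volume, so it lies in no hyperplane. Hence (14) bounds $\Gamma_n$ below along the squares. For other indices use $\Gamma_k\succeq(\bar k/k)\Gamma_{\bar k}$. ∎

It follows that $\ell_k\le CW^2$ for all $k\ge n_0$. By Lemma 7, $D_{(\log n)^{1/3}}\subset E_{\bar k}$ for large $n$ and all $k\ge\sqrt n$. Let $\phi_n$ be a deterministic sequence with $|\phi_n|\le1$, vanishing outside $D_{(\log n)^{1/3}}$. Lemma 8, applied to the positive and negative parts, gives almost surely

$$\sum_{k<n}\phi_n(X_k)=h_n'\,\pi(\phi_n)+O(n^{2/3}),\qquad h_n'=h_n-h_{\lceil\sqrt n\rceil}.\tag{15}$$

## 6. The tails and the strong law

It remains to control the excursions outside $D_{(\log n)^{1/3}}$. We perturb $G_k$ by a small random amount. This makes the density bound (6) much stronger, and by Corollary 5 it changes the relevant probabilities very little.

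**Lemma 12.** Fix $\lambda,b>0$. Let $n$ be large, $n/K^2\le m<n$ and $\log n\le\sigma\le n$. Let $\Omega\in\mathcal F_m$ be an event such that, conditionally on $\Omega$:

- $(X_m,G_m)$ has density at most $n^4$;
- $X_m$ has density at most $b$ with respect to $\pi$;
- $\lambda I\preceq\Gamma_m\preceq2\sigma I$.

Let $F\ge0$ be integer-valued, with

$$W^2\le\sigma+F\quad\pi\text{-a.e.},\qquad\pi(F)\le\sigma^{-p/10}.\tag{16}$$

Then, with $C$ independent of $n,m,\sigma,\Omega,F$,

$$\mathbb P\Big(\sum_{m<k\le n}F(X_k)>\frac n{(\log n)^3},\ \ \|G_n\|\le n^2\ \Big|\ \Omega\Big)\le\frac C{(\log n)^2}.$$

*Proof.* Put $\zeta=(\log n)^{-3}$ and $\eta=(\log n)^{-6}$. Let $\tau$ be the first $k$ with $\sum_{m<i\le k}F(X_i)>\zeta n$.

For $u\in[-\eta n,\eta n]^q$, let $\mathbb P^u$ be the law of the Gram chain with rule $sV((G+u)/k)$, started from the conditional law of $(X_m,G_m)$. Both this chain and AM remain in $\{G\succeq\lambda mI\}$. On that set their rules are within $\rho$-distance $C\eta$, by (1). Elsewhere we may set both rules to $I$.

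Apply Corollary 5 with $N=4$ and $\phi=F\wedge n$. Note that $\{\tau\le n\}=\{T>\zeta n\}$ and $T\le n^2$. Before time $\tau$, (16) gives $\|G_k\|\le C\sigma n$, so $\mathcal O\subset\{\tau\le n\}$. The probability in the lemma is therefore at most

$$\mathbb P^u(\tau\le n)+C(\log n)^{-2}.$$

Now let $u=U$ be uniform on the cube and independent of the initial state, and call the resulting law $\mathbb P'$. Then $(X_k,G_k+U)$ is itself a Gram chain, with rule $sV(G/k)$. Its initial density is at most $b(2\eta n)^{-q}$. By (6), the same bound holds at all later times.

On $\{k\le\tau\}$ we have $\|G_k+U-H(X_k)\|\le C\sigma n$. Hence

$$\zeta n\,\mathbb P'(\tau\le n)\le\sum_{m<k\le n}\mathbb E'\big[F(X_k);\,k\le\tau\big]\le Cn(\sigma/\eta)^q\,\pi(F).$$

Since $\sigma\ge\log n$ and $p/10\ge7q+5$, we get $\mathbb P'(\tau\le n)\le C\sigma^{7q+3-p/10}\le C(\log n)^{-2}$. ∎

### Proof of Theorem 2(1)

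*Step 1: restart times.* Fix a set $B$ with $\pi(B)>0$ on which $W$ and $1/\pi$ are bounded. Let $\tau_j$ be the first $m\in(K^{j-1},K^j]$ such that $X_{m-1}$ and $X_m$ are distinct points of $B$.

Almost surely, $\tau_j$ exists for all large $j$. Indeed, $B\subset E_{\bar k}$ eventually. By Lemma 8 and (10), there are then at least $cK^j$ visits to $B$ during $[K^{j-1},K^j)$. By Proposition 11 and Lemma 6, at each visit the conditional probability of an accepted move within $B$ is at least $c(\det\Sigma_k)^{-1/2}\ge K^{-j/2}$. The probability that $\lceil K^{3j/4}\rceil$ such trials all fail is at most $\exp(-K^{j/4})$, which is summable.

*Step 2: applying Lemma 12.* Put $n=K^{j+1}$ and $\sigma_j=\lceil\log n\vee\operatorname{tr}\Gamma_{\tau_j-1}\rceil$. Let $F_{j,\sigma}\ge0$ be deterministic integer-valued functions satisfying (16) for large $j$ and all integers $\sigma\geq\log n$. We claim that almost surely, for large $j$,

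$$\sum_{K^j<k\le K^{j+1}}F_{j,\sigma_j}(X_k)\le n(\log n)^{-3}.\tag{17}$$

Fix $\lambda>0$ and an event $\Omega_0$ from Lemma 6. Consider the disjoint events

$$\Omega_{m,\sigma}=\Omega_0\cap\{\tau_j=m,\ \sigma_j=\sigma,\ \Gamma_{m-1}\succeq2\lambda I\},\qquad m,\sigma\le n .$$

Those of probability less than $n^{-3}$ have total probability at most $1/n$. Each of the others satisfies the first and third hypotheses of Lemma 12 for large $n$.

For the second hypothesis, $\Omega_{m,\sigma}$ is the intersection of an event in $\mathcal F_{m-1}$ with $\{X_m\in B\setminus\{X_{m-1}\}\}$. Given $\mathcal F_{m-1}$ and $\Omega_{m,\sigma}$, the Lebesgue density of $X_m$ on $B$ is proportional to

$$\varphi_{\Sigma_{m-1}}(y-X_{m-1})\,\big(1\wedge\pi(y)/\pi(X_{m-1})\big).$$

The ratio of its supremum to its infimum is bounded, because $B$ is bounded, $\pi$ is bounded above and below on $B$, and $\Sigma_{m-1}\succeq2s\lambda I$. This gives the required $b$.

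Lemma 12 now bounds by $Cj^{-2}$ the probability that (17) fails on $\bigcup\Omega_{m,\sigma}\cap\{\|G_n\|\le n^2\}$. Almost surely $\sigma_j\le n$ and $\|G_n\|\le n^2$ eventually. Apply Borel–Cantelli, then let $\lambda\downarrow0$ and $\mathbb P(\Omega_0)\uparrow1$. This proves (17).

*Step 3: the size of $\Gamma_n$.* Take $F_{j,\sigma}=\lceil W^2\rceil1\{\sqrt\sigma<W^2<\infty\}$. Its mean is at most $C\sigma^{-(p-2)/4}$, so (16) holds. Put $t_j=\operatorname{tr}\Gamma_{K^j}$. Since $\sigma_j\le C(j+t_j)$, (17) gives

$$t_{j+1}\le\tfrac12t_j+C\sqrt{j+t_j}\le\tfrac34t_j+C'\sqrt j .$$

Hence $t_j=O(\sqrt j)$, and $\sigma_j=\lceil\log K^{j+1}\rceil$ for large $j$.

*Step 4: conclusion.* Let $f\in L^2(\pi)$ and $U_n=\{W\le(\log n)^{1/3},\ |f|\le n^{1/4}\}$. By Cauchy–Schwarz,

$$\pi\big((W^2+|f|)1_{U_n^c}\big)=O\big((\log n)^{-p/6}\big).\tag{18}$$

So for $\sigma=\lceil\log K^{j+1}\rceil$ we may instead take $F_{j,\sigma}$ equal to $\lceil W^2+|f|\rceil$ on $\{W<\infty\}\setminus U_{K^j}$, and zero elsewhere. The sets $U_n$ increase, so summing (17) over $j$ gives

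$$\sum_{k\le n}(1+|f(X_k)|)\,1\{X_k\notin U_n\}=O\big(n(\log n)^{-3}\big).\tag{19}$$

Apply (15) to $1_{U_n}$. With (18) and (19), this gives $h_n'=n+O(n(\log n)^{-3})$. Then apply (15) to $n^{-1/4}f1_{U_n}$:

$$\sum_{k\le n}(f1_{U_n})(X_k)=h_n'\,\pi(f1_{U_n})+O(n^{11/12}).$$

Another use of (18) and (19) finishes the proof. ∎

## 7. Proof of Theorem 2(2) and (3)

Fix $f$, $\kappa$ and a small $\alpha>0$. Choose an integer $N\ge2$ such that almost surely $|f(X_k)|\vee|f(X_k^*)|\le k^N$ for large $k$. This is possible by Lemma 6(3) and, for the stationary chain, by Borel–Cantelli. Choose $\beta>0$ with $\beta(N+1)<\kappa\wedge1$.

The kernel $P_{\Sigma_*}$ is $\pi$-irreducible and aperiodic. Hence $P_{\Sigma_*}^j(x,\cdot)\to\pi$ in total variation for $\pi$-a.e. $x$ [17]. We can therefore choose $j$, $L$ and a set $B$ with $\pi(B)>1-\alpha$ such that, from every $x\in B$, the chain $Y$ with this kernel satisfies

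$$d_{\rm TV}(\operatorname{Law}(Y_j),\pi)\le\alpha,\qquad\mathbb P\Big(\sum_{i=1}^j|f(Y_i)|>L\Big)\le\alpha.\tag{20}$$

By part 1 and bounded convergence, for large $n$ there is a deterministic $m\in[n^\beta,2n^\beta]$ with $\mathbb P(X_m\in B)\ge1-2\alpha$. Take $\Omega_0$ from Lemma 6 with probability at least $1-\alpha$, and put

$$\Omega=\Omega_0\cap\{X_m\in B,\ \|G_m\|\le n\}.$$

For large $n$, $\mathbb P(\Omega)\ge1-4\alpha$, and the density of $(X_m,G_m)$ given $\Omega$ is bounded uniformly in $n$.

Put $r=(\log n)^{-5/2}$. From this conditional law, start three Gram chains at time $m$:

- AM itself;
- the *clipped* chain, whose rule is $\Sigma_k(G)$ when $\rho(\Sigma_k(G),\Sigma_*)\le r$, and $\Sigma_*$ otherwise;
- the *frozen* chain, whose rule is $\Sigma_*$.

By part 1, $\rho(\Sigma_k,\Sigma_*)=O((\log k)^{-3})$ almost surely. So the first two chains can be coupled to agree with probability $1-o(1)$. By (20), the frozen chain can be coupled to agree with $X^*$ from time $m+j$ onwards, with probability at least $1-\alpha$.

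Apply Corollary 5 to the clipped and frozen chains, with exponent $N+3$ and with $\phi=\lfloor nf\rfloor$ taken coordinatewise. By the two couplings and (20), $\mathcal O$ has probability $O(\alpha)+o(1)$ under both laws. Since $\sqrt r\log n\to0$, the two laws of $(X_n,T)$ are within $O(\alpha)+o(1)$ in total variation.

Glue these couplings together and remove the conditioning on $\Omega$. With probability $1-O(\alpha)-o(1)$, we obtain $X_n=X_n^*$ and

$$\Big|\sum_{k\le n}\big(f(X_k)-f(X_k^*)\big)\Big|\le\sum_{k\le m}|f(X_k)|+\sum_{k\le m+j}|f(X_k^*)|+L+2\sqrt l .$$

The right side is $O_{\mathbb P}(m^{N+1})=o_{\mathbb P}(n^\kappa)$. Letting $\alpha\to0$ sufficiently slowly proves parts 2 and 3. ∎

## 8. Proof of Proposition 1

In cases 1 and 2 we construct $W$, finite on $\{\pi>0\}$, that satisfies (A₀) with $\pi(x)/2$ in place of $\pi(x)/R$. As noted in Section 1, this also gives (A₊).

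**Case 1.** Take $W=2+|x|+\log(\sup\pi/\pi(x))$. A log-concave density is at most $Ce^{-c|x|}$, so $W$ has all moments. On $\operatorname{conv}D_R$ we have $\pi\ge e^{-R}\sup\pi$. Log-concavity then gives $\pi(x+R^{-2}(y-x))\ge e^{-1/R}\pi(x)\ge\pi(x)/2$.

**Case 2.** Let $r(x)>0$ be the largest $t\le1$ such that $\pi\ge\pi(x)/2$ on the closed ball of radius $t$ about $x$. Take $W=2+|x|+2/r(x)$. For $x,y$ as in (A₀), $R^{-2}|y-x|\le2/R\le r(x)$, which gives the required inequality.

It remains to show $\pi(r^{-p})<\infty$. The function $u=\pi^{1/p}$ has $\nabla u\in L^p(dx)$. Let $g=(\mathcal M|\nabla u|^{2d})^{1/(2d)}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Since $p>2d$, the maximal theorem gives $g\in L^p(dx)$. Morrey's inequality gives $|u(y)-u(x)|\le C|y-x|g(x)$. Hence $1/r\le1+Cg/u$, and $\int r^{-p}u^p\,dx<\infty$.

**Case 3.** On $\mathsf C$, add $2\sup\psi/\inf\psi$ to the function constructed for $\pi_0$. Put $W=\infty$ outside $\mathsf C$.

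**Case 4.** Take $W=2+|x|+a^{-1/(2d+1)}$.

For a bounded density with bounded support, $a(x)\ge\pi(\{y:|y-x|\le1\})/\sup\pi$. Partitioning the support into finitely many sets of diameter less than one shows that this is essentially bounded below.

The targets of [16] are positive and differentiable, have all moments, and satisfy $x\cdot\nabla\pi(x)\le-c|x||\nabla\pi(x)|$ for large $|x|$. From any such distant point, $\pi$ increases along all unit segments whose direction is within a fixed angle of $-x$. So $\inf a>0$. ∎

**Remark.** When $\varepsilon=0$, (A₀) cannot simply be replaced by (A₊). Let $\pi$ be uniform on $\{0\le x_1\le1,\ |x_2|\le x_1^4\}$, and let $X_{n_0}=0$. Until the first accepted move, $\Sigma_k\asymp I/k$ and the acceptance probability is $O(k^{-3/2})$. With positive probability the chain never moves, and $\Sigma_n\to0$.
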